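\documentclass[a4paper,oneside,10pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\,\textup{d}}
\newcommand{\Dt}{\,\frac{\textup{d}t}{t}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\Gg}{\mathscr{G}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
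\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dom}{\textsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gn}[1]{[\![\,#1\,]\!]}
\newcommand{\Dq}[1]{\textup{(D$_{#1}$)}}
\newcommand{\Sq}[1]{\textup{(S$_{#1}$)}}

\title[Vector-valued Hardy spaces and the heat kernel]{Vector-valued Hardy spaces and the diagonal of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator with Davies--Gaffney estimates on a doubling metric measure space. We determine when the Hardy spaces $H^p_L(X)$ of UMD-valued functions coincide with the Bochner spaces $L^p(X)$ on an interval of exponents. The necessary and sufficient condition is an averaged bound for the heat kernel on the diagonal, and the Schatten classes serve as test spaces. The condition involves no pointwise bounds, regularity or positivity, and it gives $L$ a bounded $H^\infty$-functional calculus on $L^p(X)$.
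\end{abstract}

\maketitle

\section{Introduction}

Hardy spaces adapted to an operator $L$ can be constructed when nothing is known about the heat semigroup beyond Davies--Gaffney estimates \cite{AMR,HLMMY}. They yield results on Lebesgue spaces once they have been identified. The spectral theorem gives $H^2_L=L^2$, and $H^p_L=L^p$ holds in the range where the semigroup has generalized Gaussian estimates in the sense of Blunck and Kunstmann \cite{BK,KU}.

For functions with values in a UMD space $X$, the spaces $H^p_L(X)$ were introduced by Hyt\"onen, van Neerven and Portal \cite{HVNP}. Kemppainen \cite{KEMP} developed their theory for self-adjoint operators on doubling spaces, including interpolation, functional calculus and atoms. The spectral theorem is of no help in identifying them, and even the equality $H^2_L(X)=L^2(X)$ has to be assumed in \cite[Theorem 17 and Corollary 18]{KEMP}. It has been verified for the Laplacian \cite{HVNP} and for classes of Schr\"odinger operators \cite{BCFR}, by means of regular kernels. On the related question of functional calculus on $L^p(X)$, positive contraction semigroups are covered by transference \cite{HP}. The closest result for operators without kernel bounds is that of Deleaval, Kemppainen and Kriegler \cite{DKK}. It assumes generalized Gaussian estimates, and requires $X$ to be a lattice such that certain convexifications of $X$ and $X^*$ have UMD.

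In this paper we find the exact condition on $L$ for the identification. In terms of the heat kernel $p_t$ it reads
\begin{equation*}
\tag{D$_q$}
\fint_B \big(\mu(B)\,p_{t^2}(x,x)\big)^{q/2}\D\mu(x)\leq C\qquad\text{for all balls $B$ of radius $t$.}
\end{equation*}
For $q=2$ this is a local Weyl bound for the heat trace. Pointwise Gaussian bounds correspond to the limiting case $q=\infty$; our concern is with operators that need not have them. The first result (Theorem \ref{sufficiency}) is the sufficiency.

\begin{mainresult}
Suppose that \Dq{q} holds with $2<q<\infty$, and let $X$ be a UMD space of type larger than $q'$ and cotype smaller than $q$. Then $H^p_L(X)=L^p(X)$ for $q'<p<q$, and $L$ has a bounded $H^\infty$-functional calculus on these spaces.
\end{mainresult}

The second result (Theorem \ref{necessity}) is a converse. A single target space without Pisier's property $(\alpha)$ is enough to force the bound on the heat kernel.

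\begin{mainresult}
If $H^p_L(X)=L^p(X)$ for some $2<p<\infty$ and some UMD space $X$ without property $(\alpha)$, then \Dq{p} holds.
\end{mainresult}

Together they give the characterization (Corollary \ref{characterization}), in which $S^p$ denotes the Schatten class.

\begin{mainresult}
For $2<q_0\leq\infty$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item \Dq{q} holds for all $2<q<q_0$;
\item $H^p_L(X)=L^p(X)$ for all $q_0'<p<q_0$ and all UMD spaces $X$ of type larger than $q_0'$ and cotype smaller than $q_0$;
\item $H^p_L(S^p)=L^p(S^p)$ for all $2<p<q_0$.
\end{enumerate}
\end{mainresult}

For $q_0=\infty$, statement (b) covers all UMD spaces and all $1<p<\infty$.

Estimates in UMD spaces are usually obtained by comparison with martingale transforms, and the comparison uses regularity of kernels. We use finite dimensionality instead. Under \Dq{q}, the functions of low frequency on a ball form an essentially finite dimensional space, much as in the work of Colding and Minicozzi \cite{CM}. When such a function is followed down the dyadic tree, it either fades or persists. The functions that fade contribute a geometric series. Those that persist generate a martingale with a non-degenerate matrix weight, similar to the adapted martingales of \cite{CJS}. Only boundedly many can persist at the same time, and the proof is a finite induction on their number. For the converse, we multiply a large space of functions of low frequency by random signs at separated scales. The $L^p(X)$-norm then sees a double random sum, whereas the square function sees independent variables.

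There are some limitations. We use finite speed of propagation, so operators of higher order are not covered. The converse needs $p\neq2$, and we do not characterize the equality $H^2_L(X)=L^2(X)$ on its own. Finally, we do not claim that the restrictions on type and cotype are necessary for each individual operator.

\section{Preliminaries}

\subsection*{Notation and assumptions}
We write $a\lesssim b$ if $a\leq Cb$ with an inessential constant, and $a\eqsim b$ if also $b\lesssim a$. The letter $\nu$ denotes a small positive exponent which may change from line to line. Rademacher variables are denoted by $\varepsilon_i$, and Gaussian variables are complex. The following assumptions are in force throughout.
\begin{itemize}
\item $(M,d,\mu)$ is a complete, connected and unbounded doubling metric measure space. With $V(x,t)=\mu(B(x,t))$ there is then an $n$ such that
\[
(s/t)^n\,V(x,t)\lesssim V(x,s)\lesssim (s/t)^\nu\, V(x,t),\qquad 0<s\leq t.
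\]
\item $L$ is an injective non-negative self-adjoint operator on $L^2(M)$ which satisfies the Davies--Gaffney estimates
$\|1_{E'}e^{-tL}1_E\|\lesssim\exp(-d(E,E')^2/ct)$.
\item $X$ is a complex UMD space.
\end{itemize}

The Davies--Gaffney estimates are equivalent to finite speed of propagation for $\cos(t\sqrt L)$; see \cite[Section 3]{CS}. Multiplying $L$ by a constant affects none of our statements, so we take the speed to be one. Thus, if $\phi$ is even and $\widehat\phi$ is integrable with compact support in $(-1,1)$, then $\phi(t\sqrt L)$ enlarges supports by less than $t$.

We fix an integer $N>n/2$ and an even function $\varphi$ with $0\leq\widehat\varphi\in C_c^\infty(-1,1)$ and $\varphi(0)=1$. Note that $\varphi$ is real and $|\varphi|\leq1$. Put $\psi(s)=s^{2N}\varphi(s)$.

\subsection*{Gaussian norms}
Let $|\cdot|$ be a Hilbertian seminorm on a vector space $\Vv$. For $G\in\Vv\otimes X$ we write $|G|$ for the \emph{seminorm} $\xi^*\mapsto|\la G,\xi^*\ra|$ on $X^*$. This includes the cases $\Vv=\C$ and $\Vv=\C^j$. Inequalities between such seminorms are meant for every $\xi^*$. With this reading, estimates for linear expressions in scalar functions remain valid for $X$-valued ones.

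To a finite family $(s_i)$ of such seminorms corresponds a centred Gaussian vector $Z$ in $X$ with $\E|\la Z,\xi^*\ra|^2=\sum_is_i(\xi^*)^2$. We put $\gamma((s_i))=(\E\|Z\|^2)^{1/2}$. When the family depends on $x\in M$, and $1<p<\infty$ is fixed, we put
\[
\gn{s_i}=\|\gamma((s_i))\|_{L^p(M)} .
\]
By covariance domination \cite[Section 6.1]{HNVW2}, this quantity increases with $\sum_i s_i^2$. It is also subadditive under unions of families. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{triangle}
s_i\leq\sum_{m\geq0}s_{i,m}\ \text{ for all $i$}\quad\Longrightarrow\quad \gn{s_i}\lesssim\sum_{m\geq0}(m+1)\gn{s_{i,m}} .
\end{equation}

\subsection*{The UMD-property}
We use three standard consequences of UMD; see \cite[Chapter 4]{HNVW1} and \cite[Chapter 7]{HNVW2}.
\begin{itemize}
\item Martingale differences satisfy $\|\sum_i d_i\|_{L^p(X)}\eqsim\gn{|d_i|}$.
\item \emph{Stein's inequality:} $\gn{|\E(f_i|\Gg_i)|}\lesssim\gn{|f_i|}$ for any filtration $(\Gg_i)$.
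\item \emph{Duality:} $\gn{|f_i|}$ is comparable to the norm of $(f_i)$ as a functional on sequences in $L^{p'}(X^*)$, equipped with the corresponding norm.
\end{itemize}

Type and cotype enter only through the next lemma, which is a version of the tangent martingale argument of \cite{HYT}. Our filtrations are generated by countable partitions into sets of finite measure.

\begin{lemma}\label{multiplier}
Let $X$ have cotype $s$, and let $\max(p,s)<r<\infty$ and $m\geq0$. Suppose that the seminorms $s_i$ are $\Gg_i$-measurable, and that $\theta_i\geq0$ are $\Gg_{i+m}$-measurable with $\E(\theta_i^r|\Gg_i)\leq A^r$. Then
\[
\gn{\theta_is_i}\lesssim(m+1)A\,\gn{s_i}.
\]
\begin{proof}
The case $m=0$ is trivial, and splitting the indices into residue classes reduces the others to $m=1$. We may work on one atom of the first $\sigma$-algebra. Let $Z_i$ be Gaussian vectors corresponding to $s_i$, independent for each $x$ and $\Gg_i$-measurable in $x$. The left side is comparable to the $L^p$-norm of $\sum_i\varepsilon_i\theta_iZ_i$.

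With the Gaussian variables fixed, this is a sum of martingale differences. In UMD spaces, tangent martingale difference sequences have sums of comparable $L^p$-norm \cite{MCC}. We may therefore replace $\theta_i$ by $\theta_i'$, where for each fixed $x$ the variables $\theta_i'$ are independent and have the conditional laws of $\theta_i$ given $\Gg_i$. It remains to apply, for each $x$, the inequality
\[
\Big(\E\Big\|\sum_i\varepsilon_i\theta_i'\xi_i\Big\|^r\Big)^{1/r}\lesssim\sup_i\|\theta_i'\|_r\Big(\E\Big\|\sum_i\varepsilon_i\xi_i\Big\|^2\Big)^{1/2},
\]
which holds in spaces of cotype smaller than $r$ \cite[Lemma 3.1]{HV}.
\end{proof}
\end{lemma}

\subsection*{Tent spaces and Hardy spaces}
Let $M^+=M\times(0,\infty)$ and $\Gamma_\alpha(x)=\{(y,t):d(x,y)<\alpha t\}$. For $u\in L^2_{loc}(M^+)\otimes X$, let $\Aa_\alpha u(x)$ be the Gaussian norm $\gamma$ of the seminorm
\begin{equation}\label{cone}
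\Big(\iint_{\Gamma_\alpha(x)}|u(y,t)|^2\,\frac{\textup{d}\mu(y)\D t}{tV(y,t)}\Big)^{1/2}.
\end{equation}
The tent space norm is $\|u\|_{T^p(X)}=\|\Aa_1u\|_{L^p}$, and the Hardy space norm is
$\|f\|_{H^p_L(X)}=\|(t^2L)^Ne^{-t^2L}f\|_{T^p(X)}$. By $H^p_L(X)=L^p(X)$ we mean that the two norms are comparable on $L^2(M)\otimes X$, infinite values being allowed. Write
\[
\Psi f(\cdot,t)=\psi(t\sqrt L)f,\qquad \pi u=\int_0^\infty\psi(t\sqrt L)u(\cdot,t)\Dt ,
\]
so that $f=c\,\pi\Psi f$ in $L^2$. For $1<p<\infty$ we need the following facts from \cite[Propositions 1 and 15, Theorem 12]{KEMP}. The cone covering property assumed there is used only for $p=1$.
\begin{itemize}
\item \emph{Change of aperture:} $\|\Aa_\alpha u\|_{L^p}\lesssim\alpha^n\|u\|_{T^p(X)}$ for $\alpha\geq1$.
\item \emph{Duality:} $T^p(X)^*\simeq T^{p'}(X^*)$ under the pairing $\iint\la u,v\ra\D\mu\Dt$.
\item $\|f\|_{H^p_L(X)}\eqsim\|\Psi f\|_{T^p(X)}$.
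\item $L$ has a bounded $H^\infty$-functional calculus of any angle on $H^p_L(X)$.
\end{itemize}

\subsection*{The diagonal condition}
For an operator $S$ on $L^2(M)$ and a ball $B$, let $\|S\|_{B,q}$ be the infimum of $\|\kappa\|_{L^q(B)}$ over the functions $\kappa\geq0$ such that $|Sf|\leq\kappa\|f\|_2$ a.e.\ on $B$ for every $f\in L^2(M)$. This quantity is subadditive, and $\|SS'\|_{B,q}\leq\|S\|_{B,q}\|S'\|$.

\begin{def*}
The operator $L$ satisfies \Dq{q} if $\|e^{-t^2L}\|_{B,q}\lesssim\mu(B)^{1/q-1/2}$ for all balls $B$, where $t$ is the radius of $B$.
\end{def*}

The best function $\kappa$ for $e^{-t^2L}$ is $\|p_{t^2}(x,\cdot)\|_2=p_{2t^2}(x,x)^{1/2}$, so this is the condition in the introduction. Covering $B$ by smaller balls, we see that \Dq{q} implies
\begin{equation}\label{smaller}
\|e^{-s^2L}\|_{B,q}\lesssim(t/s)^{n/2}\mu(B)^{1/q-1/2},\qquad s\leq t.
\end{equation}

\section{Local estimates}

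In this section and the next we assume \Dq{q} with $2<q<\infty$. We also assume that $q'<p<q$, and that $X$ has type larger than $q'$ and cotype smaller than $q$. We fix an $r<q$ which exceeds $p$, $p'$ and a cotype of each of $X$ and $X^*$. Lemma \ref{multiplier} then applies both in $L^p(X)$ and in $L^{p'}(X^*)$.

\subsection*{Functions of low frequency on a cube}
We use Christ's dyadic cubes \cite[Theorem 11]{CHRIST}. These form nested partitions $\Dd_k$ of $M$, up to null sets. With $\ell_k=\delta^k$ for a fixed $\delta\in(0,1)$, each $Q\in\Dd_k$ lies between two concentric balls of radii comparable to $\ell_k$, and
\begin{equation}\label{boundary}
\mu\{x\in Q:d(x,M\setminus Q)\leq s\ell_k\}\lesssim s^\nu\mu(Q),\qquad s>0.
\end{equation}
Let $\Ff_k$ be the $\sigma$-algebra generated by $\Dd_k$, and $\E_k$ the conditional expectation. Let $B_Q$ be the ball of radius $C\ell_k$ about the centre of $Q$. We take $C$ so large that $B_Q$ contains the $\ell_k$-neighbourhood of $Q$, and $B_{Q'}\subset B_Q$ when $Q'$ is a descendant of $Q$.

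For $f\in\dom(L^N)$ and $Q\in\Dd_k$ define
\[
\|f\|_Q^2=\fint_Q|f|^2\D\mu,\qquad |f|_Q^2=\fint_{B_Q}\big(|f|^2+|(\ell_k^2L)^Nf|^2\big)\D\mu .
\]
We write $\|f\|_k$ and $|f|_k$ for the $\Ff_k$-measurable functions with these values. By doubling, $\|f\|_k\lesssim|f|_k$ and $|f|_{k+1}\lesssim|f|_k$.

From now on $\Vv$ is a finite dimensional subspace of $\dom(L^N)$. No constant will depend on it.

\begin{lemma}\label{local}
Let $Q\in\Dd_k$.
\begin{enumerate}[\upshape(a)]
\item There is a function $w_k$ with $\E_kw_k^q\lesssim1$ such that, for all $f\in\Vv$ and $l\geq k$,
\[
|f|\leq w_k|f|_k\quad\text{and}\quad|f|_l\leq w_k|f|_k\qquad\text{a.e.}
\]
\item If $\phi_1,\ldots,\phi_j$ are orthonormal for $\|\cdot\|_Q$, then
$\sum_a\sup_{f\in\Vv,\,|f|_Q\leq1}|\fint_Qf\overline{\phi_a}\D\mu|^2\lesssim1$.
\item For every $\lambda>0$ there are integers $m_0,n_0$, independent of $Q$, and a subspace of $\Vv$ of codimension at most $n_0$, whose elements satisfy $|f|_{k+m_0}\leq\lambda|f|_Q$ on $Q$.
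\item For $h\in\Vv$, $\lambda>0$ and $m\geq1$,
\[
\frac{\mu\{x\in Q:\sup_{l\geq k+m}|h|_l>\lambda\}}{\mu(Q)}\lesssim\frac{\|h\|_Q^2}{\lambda^2}+\delta^{\nu m}\Big(1+\frac{|h|_Q^2}{\lambda^2}\Big).
\]
\end{enumerate}
\begin{proof}
Let $t=\ell_k/2$ and let $Q^+$ be the $t$-neighbourhood of $Q$. The formula
\[
(1+t^2L)^{-N}=c\int_0^\infty s^{N-1}e^{-s}e^{-st^2L}\D s
\]
shows that $(1+t^2L)^{-N}=\sum_{i\geq0}e^{-4^{-i}t^2L}S_i$ with $\|S_i\|\lesssim4^{-iN}$. By \eqref{smaller}, it follows that
$\|(1+t^2L)^{-N}\|_{B_Q,q}\lesssim\mu(Q)^{1/q-1/2}$.

Put $\varphi_1(s)=1-(1-\varphi(s/N))^N$ and $\varphi_2(s)=s^{-2N}(1-\varphi_1(s))$. Both functions are $O((1+s^2)^{-N})$. By the Paley--Wiener theorem, their Fourier transforms have compact support in $(-1,1)$. Hence on $Q^+$ we have
\[
f=\varphi_1(t\sqrt L)(1_{B_Q}f)+\varphi_2(t\sqrt L)(1_{B_Q}(t^2L)^Nf).
\]
This gives a function $v$ such that
\begin{equation}\label{envelope}
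|f|\leq v\,|f|_Q\ \text{ a.e.\ on $Q^+$},\qquad \int_{Q^+}v^q\D\mu\lesssim\mu(Q).
\end{equation}
As $\Vv$ is finite dimensional, the null set can be taken independent of $f\in\Vv$. Moreover, for a descendant $Q'\in\Dd_l$ of $Q$, doubling gives
\begin{equation}\label{descend}
|f|_{Q'}^2\leq\fint_{B_{Q'}}|f|^2\D\mu+C\delta^{(l-k)(4N-n)}|f|_Q^2 ,
\end{equation}
and $B_{Q'}\subset Q^+$ once $l-k$ exceeds a constant.

Let $\mathcal M$ be the uncentred maximal operator. Since $q>2$, (a) holds with $w_k=C+C\mathcal M(1_{Q^+}v^2)^{1/2}$ on $Q$.

By \eqref{envelope}, any system $(f_a)$ in $\Vv$ which is orthonormal for $|\cdot|_Q$ satisfies $\sum_a|f_a|^2\leq v^2$ on $Q^+$. So the restriction map from $(\Vv,|\cdot|_Q)$ to $L^2(Q^+,\mu/\mu(Q))$ has bounded Hilbert--Schmidt norm. Passing to the adjoint gives (b). For (c), choose $m_0$ so large that, for $l=k+m_0$, we have $B_{Q'}\subset Q^+$ and the last term in \eqref{descend} is at most $\lambda^2|f|_Q^2/2$. Then discard sufficiently many of the largest singular values of the restriction map.

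For (d), remove from $Q$ the points within $C\ell_{k+m}$ of $M\setminus Q$, using \eqref{boundary}. At the remaining points, \eqref{descend} gives
\[
\sup_{l\geq k+m}|h|_l^2\lesssim\mathcal M(1_Q|h|^2)+\delta^m|h|_Q^2,
\]
and the weak type $(1,1)$ of $\mathcal M$ finishes the proof.
\end{proof}
\end{lemma}

\subsection*{Almost orthogonality}
Fix $u\in L^2_c(M^+)\otimes X$ with $\|u\|_{T^p(X)}=1$. After shifting the numbering of the generations, we may assume that $u$ is supported where $\ell_{T+1}<t\leq\ell_1$, for some integer $T$. Put
\[
g_k=\int_{\ell_{k+1}}^{\ell_k}\psi(t\sqrt L)u(\cdot,t)\Dt,\qquad F_l=\sum_{1\leq k\leq l}g_k ,
\]
so that $F_0=0$ and $F_T=\pi u$. Choose $\Vv$ so that every $g_k$ belongs to $\Vv\otimes X$.

An \emph{$\Ff_l$-measurable element} of $\Vv$ is a choice of one element for each cube of $\Dd_l$. On each cube, the quantities $|\cdot|_l$, $\|\cdot\|_l$ and $\E_l$ are computed with the element chosen there. The same convention applies to stopping times.

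\begin{lemma}\label{orthogonality}
We have $\gn{|g_k|_k}\lesssim1$. Moreover, if $e_l$, $0\leq l\leq T$, are $\Ff_l$-measurable elements of $\Vv$ with $|e_l|_l\leq1$, then
\[
\gn{\big|\E_l[(F_T-F_l)\overline{e_l}]\big|}\lesssim1 .
\]
\begin{proof}
Let $U_{k,\alpha}(x)$ be the seminorm \eqref{cone}, with the integration restricted to $\ell_{k+1}<t\leq\ell_k$. By change of aperture, $\gn{U_{k,\alpha}}\lesssim\alpha^n$. Finite propagation gives $|g_k|_k\lesssim U_{k,C}$, which proves the first claim.

For the second claim, fix $m\geq1$ and consider the terms $\E_l[g_k\overline{e_l}]$ with $k=l+m$. Let $Q\in\Dd_l$ and let $e$ be the value of $e_l$ on $Q$. Write $g_k=g'+g''$, where $g'$ comes from the part of $u$ lying over $\{y\in Q:d(y,M\setminus Q)>\ell_k\}$.

The function $g'$ is supported in $Q$, so we can move $\psi(t\sqrt L)$ onto $e$. For $t\leq\ell_k$ we have $\|\psi(t\sqrt L)e\|_Q\lesssim\delta^{2Nm}|e|_Q$. Hence
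\[
|\E_l[g'\overline e]|\lesssim\delta^{2Nm}U_{k,C\delta^{-m}}\quad\text{on $Q$}.
\]
These terms contribute at most $C\delta^{(2N-n)m}$.

Inside $Q$, the function $g''$ vanishes off the union $\Sigma$ of those cubes of $\Dd_k$ which come within $2\ell_k$ of $M\setminus Q$. Therefore $\E_k[g''\overline e]=\theta_lY_l$ on $Q$, where
\[
\theta_l=1_\Sigma\|e\|_k\qquad\text{and}\qquad|Y_l|\leq\|g''\|_k\lesssim U_{k,C}.
\]
By Lemma \ref{local}(a), \eqref{boundary} and H\"older's inequality, $(\E_l\theta_l^r)^{1/r}\lesssim\delta^{\nu m}$. For $b_l\in L^{p'}(X^*)$ we have
\[
\int_M\sum_l\la\E_l[\theta_lY_l],b_l\ra\D\mu=\int_M\sum_l\la Y_l,\theta_l\E_lb_l\ra\D\mu .
\]
Duality, Lemma \ref{multiplier} in $L^{p'}(X^*)$ and Stein's inequality now give
\[
\gn{|\E_l[\theta_lY_l]|}\lesssim(m+1)\delta^{\nu m}\gn{|Y_l|}\lesssim(m+1)\delta^{\nu m}.
\]
Since $2N>n$, both contributions can be summed over $m$.
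\end{proof}
\end{lemma}

\section{Identification of the Hardy spaces}

\subsection*{Stopping intervals}
A \emph{system} is a family $\Ii$ of disjoint non-empty intervals $(\alpha,\beta]\subset(0,T]$ with integer endpoints, which depends on $x\in M$. We require that, for each $l$, the set where $l$ is a left endpoint and the set where $l$ is a right endpoint belong to $\Ff_l$. Put
\[
\Nn(\Ii)=\gn{|F_\beta-F_\alpha|_\beta},
\]
the family being indexed by $(\alpha,\beta]\in\Ii$.

When the intervals $(\alpha_i,\beta_i]$ are numbered from left to right, their endpoints are stopping times. Once the intervals run out, we set both endpoints equal to $T$. We shall apply Lemma \ref{multiplier} with $\Gg_i=\Ff_{\beta_i}$. For $k\leq l$ let
\[
\omega(k,l)=\sup\{|f|_l:f\in\Vv,\ |f|_k\leq1\}.
\]
This function is $\Ff_l$-measurable, and $\omega(k,l)\leq w_k$.

\begin{lemma}\label{merge}
Let $\Ii$ and $\Jj$ be systems such that $\Jj$ subdivides the intervals of $\Ii$. Suppose that, given the past up to the right endpoint of an interval of $\Jj$, the probability that it is followed by at least $m$ further intervals inside the same interval of $\Ii$ is at most $A2^{-m}$. Then $\Nn(\Ii)\lesssim_A\Nn(\Jj)$.
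\begin{proof}
Let $(\alpha_i,\beta_i]$ be the intervals of $\Jj$, and put $s_i=|F_{\beta_i}-F_{\alpha_i}|_{\beta_i}$. Let $\theta_{i,m}=\omega(\beta_i,\beta_{i+m})$ if the interval of $\Ii$ containing $(\alpha_i,\beta_i]$ ends with the $(i+m)$th interval of $\Jj$, and let $\theta_{i,m}=0$ otherwise. An interval $(\alpha,\beta]\in\Ii$ which ends with the $i$th interval of $\Jj$ satisfies
\[
|F_\beta-F_\alpha|_\beta\leq\sum_{m\geq0}\theta_{i-m,m}s_{i-m}.
\]
By H\"older's inequality, $(\E_{\beta_i}\theta_{i,m}^r)^{1/r}\lesssim_A2^{-m(1/r-1/q)}$. Now apply \eqref{triangle} and Lemma \ref{multiplier}.
\end{proof}
\end{lemma}

\subsection*{Frames}
The following notion describes functions that persist throughout an interval. It depends on two constants $K\geq1$ and $\eta>0$, which will be fixed in Lemma \ref{periods}.

\begin{def*}
A \emph{$j$-frame} for an interval $(\alpha,\beta]$ of a system is a tuple $e=(e_1,\ldots,e_j)$ of $\Ff_\alpha$-measurable elements of $\Vv$ such that, for $\alpha\leq l<\beta$ and $1\leq a\leq j$,
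\[
|e_a|_l\leq K\qquad\text{and}\qquad\inf\{\|e_a-f\|_l:f\in\operatorname{span}(e_1,\ldots,e_{a-1})\}\geq\eta .
\]
\end{def*}

Orthonormalizing a frame for $\|\cdot\|_\alpha$ gives functions $\phi_a$ with $|\E_\alpha[e_a\overline{\phi_a}]|\geq\eta$. By Lemma \ref{local}(b), the size of a frame is therefore bounded:
\begin{equation}\label{size}
j\leq J:=CK^2/\eta^2 .
\end{equation}

Let $\Ee$ be the span of the frame, and let $\mathsf G_l=(\E_l[e_b\overline{e_a}])_{a,b}$ be its Gram matrix. For $\alpha\leq l<\beta$, let $P_l$ be the projection onto $\Ee$ which is orthogonal for $\|\cdot\|_l$. Write
\[
|f|_l^\circ=\inf_{f'\in\Ee}|f-f'|_l
\]
for the quotient seminorm. We have $|e_a|_l\lesssim K$ for $l\leq\beta$, and $\det\mathsf G_l\geq\eta^{2j}$ for $l<\beta$. Consequently there is a constant $C_*$, depending on $K$ and $\eta$, such that
\begin{equation}\label{gram}
\|\mathsf G_l\|\leq C_*\quad(\alpha\leq l\leq\beta),\qquad
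\|\mathsf G_l^{-1}\|\leq C_*,\quad|f-P_lf|_l\leq C_*|f|^\circ_l\quad(\alpha\leq l<\beta).
\end{equation}
Here matrices carry the Hilbert--Schmidt norm.

The next lemma cuts an interval into periods, during each of which all functions fade modulo the frame. It does so by waiting for finitely many functions, one at a time. While we wait for one of them, it can be added to the frame.

\begin{lemma}\label{periods}
The constants $K$ and $\eta$ can be chosen so that the following holds. Every system $\Ii$ with $j$-frames can be subdivided into a system $\Pp$ of \emph{periods}, and $\Pp$ can be subdivided into the union of two systems $\Jj_1$ and $\Jj_2$, in such a way that:
\begin{enumerate}[\upshape(i)]
\item each period consists of a bounded number of intervals of $\Jj_1\cup\Jj_2$;
\item the intervals of $\Jj_1$ have $(j+1)$-frames, and those of $\Jj_2$ have length one;
\item if $(\tau,\tau']$ is a period inside $(\alpha,\beta]\in\Ii$, then
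\[
\rho=1_{\{\tau'<\beta\}}\sup\{|f|^\circ_{\tau'}:f\in\Vv,\ |f|^\circ_\tau\leq1\}\quad\text{satisfies}\quad\E_\tau\rho^r\leq2^{-r}.
\]
\end{enumerate}
\begin{proof}
We start at $\tau=\alpha$ and construct one period after another until $\beta$ is reached. Let $\lambda>0$ be small, and apply Lemma \ref{local}(c) on the cube of generation $\tau$. We obtain a subspace $\Vv'$, which we may assume to contain the null space of $|\cdot|_\tau$. Let $f_1,\ldots,f_{n_1}$, with $n_1\leq n_0$, be an orthonormal basis of an orthogonal complement of $\Vv'$ with respect to $|\cdot|_\tau$.

Put $\sigma_0=\tau$. For $a=1,\ldots,n_1$, let $\sigma_a$ be the first $l\geq\sigma_{a-1}$ at which
\[
l=\beta,\qquad\text{or}\qquad|f_a|_l>K,\qquad\text{or}\qquad\|f_a-P_lf_a\|_l<\eta .
\]
If $(\sigma_{a-1},\sigma_a]$ is non-empty, it has the frame $(e_1,\ldots,e_j,f_a)$, and we put it in $\Jj_1$. Let $\tau'=\min(\sigma_{n_1}+m,\beta)$, where $m\geq m_0$ is to be chosen. The unit intervals between $\sigma_{n_1}$ and $\tau'$ go to $\Jj_2$. Properties (i) and (ii) are clear.

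To prove (iii), note that in the definition of $\rho$ we may take the supremum over $|f|_\tau\leq1$. Hence $\rho\leq w_\tau$. By H\"older's inequality there is thus an $\epsilon_0>0$, depending only on $r$, $q$ and the constant in Lemma \ref{local}(a), such that (iii) follows once $\{\rho>1/4\}$ has conditional probability at most $\epsilon_0$.

Expanding $f$ along the $f_a$ and $\Vv'$, we find that on $\{\tau'<\beta\}$
\[
\rho\leq\lambda w_{\tau+m_0}+\sum_{a\leq n_1}|f_a|^\circ_{\tau'} .
\]
First choose $\lambda$ and $K$ so that each of the events $\{\lambda w_{\tau+m_0}>1/8\}$ and $\{w_\tau>K\}$ has conditional probability at most $\epsilon_0/4$. This fixes $m_0$ and $n_0$.

If $w_\tau\leq K$ and $\tau'<\beta$, then for each $a$ we are in the $\Ff_{\sigma_a}$-measurable event $\{\sigma_a<\beta,\ |f_a|_{\sigma_a}\leq K\}$. On this event the function $h_a=f_a-P_{\sigma_a}f_a$ satisfies
\[
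\|h_a\|_{\sigma_a}<\eta,\qquad|h_a|_{\sigma_a}\leq C_*K,\qquad|f_a|^\circ_{\tau'}\leq|h_a|_{\tau'} .
\]
On $\{\tau'<\beta\}$ we have $\tau'\geq\sigma_a+m$. We apply Lemma \ref{local}(d) at time $\sigma_a$, with threshold $1/(8n_0)$. The conditional probability that $w_\tau\leq K$, $\tau'<\beta$ and $\sum_a|f_a|^\circ_{\tau'}>1/8$ is then at most
\[
Cn_0^3\eta^2+Cn_0\delta^{\nu m}\big(1+n_0^2C_*^2K^2\big).
\]
Choose $\eta$ so that the first term is at most $\epsilon_0/4$. This fixes $J$ and $C_*$. Finally choose $m$ so that the second term is at most $\epsilon_0/4$.
\end{proof}
\end{lemma}

\subsection*{The induction}

\begin{prop}\label{induction}
For every $j\geq0$ there is a constant $C_j$, independent of $u$ and $T$, such that $\Nn(\Ii)\leq C_j$ for all systems $\Ii$ with $j$-frames.
\begin{proof}
For $j>J$ such a system is empty, by \eqref{size}. Assume the claim for $j+1$, and let $\Ii$ have $j$-frames. Subdivide it according to Lemma \ref{periods}. The induction hypothesis bounds $\Nn(\Jj_1)$, and Lemma \ref{orthogonality} bounds $\Nn(\Jj_2)$. Lemma \ref{merge} then gives
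\begin{equation}\label{NP}
\Nn(\Pp)\lesssim1 .
\end{equation}

\emph{Reduction to bounded quadratic variation.}
Let $\alpha=\tau_0<\tau_1<\cdots<\tau_I=\beta$ be the endpoints of the periods in $(\alpha,\beta]\in\Ii$. The matrices $\mathsf G_{\tau_i}$ form a martingale bounded by $C_*$. So from any $\tau_i$ on, the sum of their squared increments has conditional expectation at most $C_*^2$.

Cut the interval each time that this sum, counted from the previous cut, exceeds $2C_*^2$. Given the past up to its left endpoint, a piece is followed by another one with probability at most $1/2$. By Lemma \ref{merge}, it suffices to estimate the system of pieces. The pieces inherit their frames and periods, and property (iii) remains valid for them. We may therefore assume that in each interval of $\Ii$
\begin{equation}\label{variation}
\sum_{i=1}^I\|\mathsf G_{\tau_i}-\mathsf G_{\tau_{i-1}}\|^2\leq6C_*^2 .
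\end{equation}
Below, a family indexed by $i$ is understood to run over the periods of all intervals of $\Ii$.

\emph{The remainders.}
Put $\Delta_i=F_{\tau_i}-F_{\tau_{i-1}}$. For $0\leq i<I$ decompose
\[
F_{\tau_i}-F_\alpha=e\cdot c_i+R_i,\qquad\text{where}\quad e\cdot c_i=P_{\tau_i}(F_{\tau_i}-F_\alpha),\quad c_i\in\C^j\otimes X .
\]
In particular, $c_0=0$ and $R_0=0$. Let $\rho_i$ be the quantity in (iii) for the $i$th period. Then
\[
|F_{\tau_i}-F_\alpha|^\circ_{\tau_i}\leq\rho_i|F_{\tau_{i-1}}-F_\alpha|^\circ_{\tau_{i-1}}+|\Delta_i|_{\tau_i},\qquad 0<i<I .
\]
Iterating this and using \eqref{gram}, we get
\[
|R_i|_{\tau_i}\lesssim\sum_{0\leq m<i}\rho_i\rho_{i-1}\cdots\rho_{i-m+1}\,|\Delta_{i-m}|_{\tau_{i-m}} .
\]
By (iii), the product of $m$ consecutive factors has conditional $L^r$-norm at most $2^{-m}$. So \eqref{triangle}, Lemma \ref{multiplier} and \eqref{NP} give $\gn{|R_i|_{\tau_i}}\lesssim1$. One more application of Lemma \ref{multiplier}, with the multipliers $\omega(\tau_{i-1},\tau_i)$, yields
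\begin{equation}\label{remainder}
\gn{|R_{i-1}|_{\tau_i}}\lesssim1\qquad(1\leq i\leq I).
\end{equation}

\emph{The coefficients.}
For $0\leq i\leq I$ let
\[
z_i=\E_{\tau_i}[(F_T-F_{\tau_i})\overline e]\in\C^j\otimes X.
\]
Apply Lemma \ref{orthogonality} to each member of the frames, separately at the left and at the right endpoints of the periods. This gives $\gn{|z_i|}\lesssim1$.

For $1\leq i\leq I$ define the martingale differences
\[
d_i=(\E_{\tau_i}-\E_{\tau_{i-1}})\big[(F_T-F_\alpha-e\cdot c_{i-1})\overline e\,\big].
\]
We have $F_T-F_\alpha-e\cdot c_{i-1}=R_{i-1}+\Delta_i+(F_T-F_{\tau_i})$ and $\E_{\tau_{i-1}}[R_{i-1}\overline e]=0$. Therefore
\begin{equation}\label{difference}
d_i=\E_{\tau_i}[(R_{i-1}+\Delta_i)\overline e]+z_i-z_{i-1}.
\end{equation}
Together with \eqref{NP} and \eqref{remainder}, this shows that $\gn{|d_i|}\lesssim1$.

For $i<I$ we have $R_{i-1}+\Delta_i=e\cdot(c_i-c_{i-1})+R_i$. The conditional expectation in \eqref{difference} is then equal to $\mathsf G_{\tau_i}(c_i-c_{i-1})$. Put $\Theta_i=\mathsf G_{\tau_i}^{-1}$ for $i<I$, and $\Theta_I=0$. Summation by parts gives
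\begin{align*}
c_{I-1}&=\sum_{i=1}^I\Theta_i(d_i+z_{i-1}-z_i)\\
&=\sum_{i=1}^I\Theta_{i-1}d_i+\sum_{i=1}^I(\Theta_i-\Theta_{i-1})(d_i+z_{i-1})+\Theta_0z_0 .
\end{align*}
We estimate the three terms as families indexed by the intervals of $\Ii$.

The terms $\Theta_{i-1}d_i$ are martingale differences, and so are their sums over the intervals of $\Ii$. The two sequences have the same total sum. Applying the UMD-property to each of the $j$ components, we obtain
\[
\gn{\big|\textstyle\sum_{i=1}^I\Theta_{i-1}d_i\big|}\lesssim\gn{|\Theta_{i-1}d_i|}\lesssim1 .
\]
By \eqref{gram} and \eqref{variation}, $\sum_{i=1}^I\|\Theta_i-\Theta_{i-1}\|^2\lesssim1$. So the square of the seminorm of the second term is at most $C\sum_i|d_i+z_{i-1}|^2$, and covariance domination applies. The third term is controlled by $\gn{|z_i|}$. Thus $\gn{|c_{I-1}|}\lesssim1$.

Finally, $F_\beta-F_\alpha=e\cdot c_{I-1}+R_{I-1}+\Delta_I$, so that
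\[
|F_\beta-F_\alpha|_\beta\lesssim|c_{I-1}|+|R_{I-1}|_{\tau_I}+|\Delta_I|_{\tau_I} .
\]
The estimate for $c_{I-1}$, together with \eqref{NP} and \eqref{remainder}, now gives $\Nn(\Ii)\lesssim1$.
\end{proof}
\end{prop}

\begin{theorem}\label{sufficiency}
Suppose that $L$ satisfies \Dq{q} with $2<q<\infty$, and that $X$ has type larger than $q'$ and cotype smaller than $q$. Then $H^p_L(X)=L^p(X)$ for $q'<p<q$. Moreover,
\[
\|\phi(L)f\|_{L^p(X)}\lesssim\|\phi\|_\infty\|f\|_{L^p(X)},\qquad f\in(L^2\cap L^p)\otimes X,
\]
for bounded holomorphic functions $\phi$ on any fixed sector around the positive real axis.
\begin{proof}
The single interval $(0,T]$ has the empty frame, so Proposition \ref{induction} gives $\gn{|F_T|_T}\lesssim1$. By Lemma \ref{local}(a) and covariance domination,
\[
\|F_T(x)\|_X\leq w_T(x)\,\gamma(|F_T|_T(x)).
\]
The last factor is $\Ff_T$-measurable and $\E_Tw_T^p\lesssim1$. Hence
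\begin{equation}\label{synthesis}
\|\pi u\|_{L^p(X)}\lesssim\|u\|_{T^p(X)},\qquad u\in L^2_c(M^+)\otimes X .
\end{equation}

Let $f\in L^2(M)\otimes X$. Apply \eqref{synthesis} to truncations of $\Psi f$, and use $f=c\,\pi\Psi f$ and Fatou's lemma. This gives $\|f\|_{L^p(X)}\lesssim\|\Psi f\|_{T^p(X)}$.

The hypotheses are also satisfied by $X^*$, $p'$ and the conjugate operator $f\mapsto\overline{L\overline f}$. The operator $\pi$ built from the latter is the transpose of $\Psi$. So \eqref{synthesis} and tent space duality give $\|\Psi f\|_{T^p(X)}\lesssim\|f\|_{L^p(X)}$. The functional calculus is inherited from $H^p_L(X)$.
\end{proof}
\end{theorem}

\begin{remark}
In particular $H^2_L(X)=L^2(X)$. For these operators and spaces, the hypothesis in the last assertion of \cite[Theorem 17]{KEMP} and in \cite[Corollary 18]{KEMP} is therefore satisfied.
\end{remark}

\section{Necessity of the diagonal condition}

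\subsection*{Sobolev and Rellich properties}
For a ball $B$ of radius $t$, let $\Ss_B$ consist of the functions in $\dom(L^N)$ that are supported in $B$, with the norm $\|f\|_{\Ss_B}=\|(1+t^2L)^Nf\|_2$. Consider two properties, both required to hold uniformly in $B$.
\begin{itemize}
\item[\Sq{q}] $\|f\|_q\lesssim\mu(B)^{1/q-1/2}\|f\|_{\Ss_B}$ for all $f\in\Ss_B$.
\item[(R)] For every $\lambda>0$, the subspaces of $\Ss_B$ on which $\|f\|_2\geq\lambda\|f\|_{\Ss_B}$ have bounded dimension.
\end{itemize}

\begin{prop}\label{rellich}
Let $2<q<\infty$. If \Sq{q} and \textup{(R)} hold, then so does \Dq{q}.
\begin{proof}
Let $B$ have radius $t$, and let $\lambda>0$. The operator $\varphi(t\sqrt L)1_B$ is bounded from $L^2$ to $\Ss_{2B}$. By (R), the spectral subspace of its modulus for $(\lambda,\infty)$ has dimension at most some $D(\lambda)$. So the operator is within $\lambda$ of one of rank at most $D(\lambda)$, whose range also consists of functions supported in $2B$.

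Partition $4B$ into $O(2^{in})$ sets, contained in balls of radius $2^{-i}t$ whose doubles have bounded overlap. Adding up the approximations, we see that $\varphi(2^{-i}t\sqrt L)1_{4B}$ is within $C\lambda$ of an operator of rank $O(2^{in}D(\lambda))$. Fix $\lambda$ with $C\lambda\leq2^{-n}$.

Let $\phi(s)=\prod_{i\geq1}\varphi(2^{-i}s)$. This function is continuous and rapidly decreasing, $\phi(0)=1$, and $\widehat\phi$ has compact support in $(-1,1)$. By finite propagation, $S=\phi(t\sqrt L)1_{3B}$ is, for each $k$, the product of the operators $\varphi(2^{-i}t\sqrt L)1_{4B}$, $1\leq i\leq k$, and two contractions. Approximation numbers are submultiplicative, so $S$ is within $2^{-kn}$ of an operator of rank $O(2^{kn})$. Hence its singular values satisfy $\sum_as_a^2\lesssim1$.

By \Sq{q}, the operator $S'=\phi(t\sqrt L)1_{4B}$ maps $L^2$ to $L^q$ with norm $O(\mu(B)^{1/q-1/2})$. On $B$ we have $\phi(t\sqrt L)^2f=S'Sf$. If $b_a$ are the left singular vectors of $S$, then
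\[
|S'Sf|\leq\Big(\sum_as_a^2|S'b_a|^2\Big)^{1/2}\|f\|_2 .
\]
Minkowski's inequality in $L^{q/2}$ gives $\|\phi(t\sqrt L)^2\|_{B,q}\lesssim\mu(B)^{1/q-1/2}$.

Finally, choose $c\in(0,1)$ with $\phi\geq1/2$ on $[0,c]$. A dyadic decomposition of the spectrum gives
\[
e^{-t^2L}=\sum_{i\geq0}\phi(c2^{-i}t\sqrt L)^2S_i,\qquad\|S_i\|\lesssim e^{-4^{i-1}}.
\]
Covering $B$ by smaller balls, as in \eqref{smaller}, we can sum the series.
\end{proof}
\end{prop}

\subsection*{The role of property $(\alpha)$}
Recall from \cite{PISIER} that $X$ has \emph{property $(\alpha)$} if
\begin{equation}\label{alpha}
\E\Big\|\sum_{a,b}\theta_{ab}\varepsilon_a\varepsilon_b'\xi_{ab}\Big\|^p\lesssim\E\Big\|\sum_{a,b}\varepsilon_a\varepsilon_b'\xi_{ab}\Big\|^p
\end{equation}
for all finite arrays of vectors $\xi_{ab}\in X$ and signs $\theta_{ab}$. Since $X$ has finite cotype, the $\varepsilon_b'$ may be replaced by Gaussian variables. For $2<p<\infty$, the Schatten class $S^p$ is a UMD space of type $2$ and cotype $p$ which fails $(\alpha)$; see \cite[Chapter 5]{HNVW1} and \cite[Chapter 7]{HNVW2}.

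The first step of the next proof concerns scalar functions only. An argument of this kind was used by Chen \cite{CHEN} to show that $H^p_L$ and $L^p$ may differ.

\begin{theorem}\label{necessity}
Let $2<p<\infty$, and suppose that $X$ fails property $(\alpha)$. If $H^p_L(X)=L^p(X)$, then $L$ satisfies \Dq{p}.
\begin{proof}
By Proposition \ref{rellich}, it suffices to prove \Sq{p} and (R). Below, $B$ is a ball of radius $t$ and $m_B=\mu(B)^{1/p-1/2}$.

\emph{The Sobolev property.}
For a scalar function $f$ put
\[
a_sf(x)=\Big(\int_{B(x,s)}|\psi(s\sqrt L)f(y)|^2\,\frac{\textup{d}\mu(y)}{V(y,s)}\Big)^{1/2}.
\]
Since $p>2$, Minkowski's inequality gives, for any interval $I$,
\begin{equation}\label{slabs}
\|1_{\{s\in I\}}\Psi f\|_{T^p}^2\leq\int_I\|a_sf\|_p^2\,\frac{\textup{d}s}{s}.
\end{equation}
Let $f\in\Ss_B$. The function $\psi(s\sqrt L)f$ is supported within distance $s$ of $B$, and its $L^2$-norm is $O(\min(1,s/t)^{2N}\|f\|_{\Ss_B})$. Interpolating between the $L^2$- and $L^\infty$-norms of $a_sf$, and using the two bounds for the volume, we get
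\begin{equation}\label{frequency}
\|a_sf\|_p\lesssim\min(s/t,t/s)^\nu\,m_B\|f\|_{\Ss_B}.
\end{equation}
The hypothesis contains the scalar equality $H^p_L=L^p$. So \eqref{slabs} and \eqref{frequency} prove \Sq{p}.

Apply \Sq{p} to $\psi(s\sqrt L)(1_{B(x,s)}f)$ and take adjoints. This yields
\begin{equation}\label{dualsob}
\|1_{B(x,s)}\psi(s\sqrt L)g\|_2\lesssim V(x,s)^{1/p-1/2}\|g\|_{p'} .
\end{equation}

\emph{Random multipliers.}
For $0<\sigma\leq t$, choose non-negative $C/\sigma$-Lipschitz functions $\chi_i$ with $\sum_i\chi_i^2=1$, supported in balls of radius $2\sigma$ with bounded overlap. Put $h=\sum_i\varepsilon_i\chi_i$. Then $h$ is bounded and $C/\sigma$-Lipschitz, and each $h(x)$ is symmetric with variance one. We claim that multiplication by $h$ moves functions in $\Ss_B$ to the scale $\sigma$:
\begin{equation}\label{shift}
\big(\E\|a_s(hf)\|_p^p\big)^{1/p}\lesssim\min(s/\sigma,\sigma/s)^\nu\,m_B\|f\|_{\Ss_B}.
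\end{equation}

For $s\leq\sigma$, write $h=(h-h(x))+h(x)$. Finite propagation gives
\[
a_s(hf)(x)\lesssim\frac s\sigma\Big(\fint_{B(x,2s)}|f|^2\D\mu\Big)^{1/2}+a_sf(x).
\]
For $s\geq\sigma$, apply \eqref{dualsob} and H\"older's inequality to each $\chi_if$:
\[
\E\,a_s(hf)(x)^2\lesssim\frac1{V(x,s)}\sum_i\|1_{B(x,s)}\psi(s\sqrt L)(\chi_if)\|_2^2\lesssim\Big(\frac\sigma s\Big)^\nu\fint_{B(x,6s)}|f|^2\D\mu .
\]
By the Khintchine--Kahane inequality, the second moment here may be replaced by the $p$th. Averaging over balls of a fixed radius is bounded on $L^{p/2}$. So \eqref{shift} follows from \Sq{p} and \eqref{frequency}.

\emph{The Rellich property.}
Suppose that (R) fails for some $\lambda>0$. We shall derive \eqref{alpha}. Fix vectors $\xi_{ab}$ of norm at most one and signs $\theta_{ab}$, where $1\leq a,b\leq m$. Let $\Lambda$ and $D$ be large.

There is a ball $B$ and a $D$-dimensional subspace of $\Ss_B$ on which $\|f\|_{\Ss_B}\leq\lambda^{-1}\|f\|_2$. Let $\phi_1,\ldots,\phi_D$ be an $L^2$-orthonormal basis of it. Let $f_1,\ldots,f_m$ be independent copies of the Gaussian function $D^{-1/2}\sum_i\gamma_i\phi_i$, and let $\kappa(x)^2$ be its variance at $x$. Since $\kappa$ is supported in $B$ and $\|\kappa\|_2=1$, we have $\|\kappa\|_p\geq m_B$.

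Let $h_1,\ldots,h_m$ be random multipliers at the scales $\sigma_a=\Lambda^{-2a}t$, independent of each other and of the $f_b$. Put
\[
f^\theta=\sum_{a,b}\theta_{ab}h_af_b\otimes\xi_{ab},
\]
and let $f^1$ be the same sum with all signs equal to one. For fixed $x$, the values $f_b(x)$ are distributed as $\kappa(x)\gamma_b$. The values $h_a(x)$ are independent, symmetric, bounded and of variance one, so the contraction principle allows us to replace them by $\varepsilon_a$. Therefore
\begin{equation}\label{bochner}
\E\|f^\theta\|^p_{L^p(X)}\eqsim\|\kappa\|_p^p\;\E\Big\|\sum_{a,b}\theta_{ab}\varepsilon_a\gamma_b\xi_{ab}\Big\|^p ,
\end{equation}
with constants independent of $m$.

We now turn to the square function. Let $u_{ab}$ be the restriction of $\Psi(h_af_b)$ to the heights $s\in(\sigma_a/\Lambda,\sigma_a\Lambda]$. By \eqref{slabs} and \eqref{shift},
\begin{equation}\label{tails}
\big(\E\|\Psi(h_af_b)-u_{ab}\|_{T^p}^p\big)^{1/p}\leq C_\lambda\Lambda^{-\nu}m_B .
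\end{equation}
Consider the inner products of the $u_{ab}$ over the cone $\Gamma_1(x)$, with the measure in \eqref{cone}. They vanish for $x\notin3B$. They also vanish for different indices $a$, because the ranges of heights are disjoint.

For $b\neq b'$, the inner product of $u_{ab}$ and $u_{ab'}$ has the form $(Sf_b,f_{b'})_{L^2}$. Here $S$ depends only on $x$ and $h_a$, and $\|S\|\leq C_{m,\Lambda}/\mu(B)$. Given $h_a$ and $f_b$, this inner product is Gaussian, with standard deviation at most $D^{-1/2}\|S\|\|f_b\|_2$. Let $o(x)$ be the sum of the absolute values of all off-diagonal inner products. It follows that
\[
\Big(\E\int_Mo(x)^{p/2}\D\mu(x)\Big)^{1/p}\leq C_{m,\Lambda}D^{-1/4}m_B .
\]
The signs $\theta_{ab}$ change only the off-diagonal entries of the Gram matrix of the $u_{ab}$. Hence, by covariance domination,
\[
\Aa_1\Big(\sum\theta_{ab}u_{ab}\otimes\xi_{ab}\Big)(x)\leq\Aa_1\Big(\sum u_{ab}\otimes\xi_{ab}\Big)(x)+C_m\,o(x)^{1/2}.
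\]
Combining this with \eqref{tails}, we obtain
\[
\big(\E\|\Psi f^\theta\|^p_{T^p(X)}\big)^{1/p}\leq\big(\E\|\Psi f^1\|^p_{T^p(X)}\big)^{1/p}+\big(C_{m,\lambda}\Lambda^{-\nu}+C_{m,\Lambda}D^{-1/4}\big)m_B .
\]

Now use $H^p_L(X)=L^p(X)$ and \eqref{bochner} on both sides, and divide by $\|\kappa\|_p\geq m_B$. Let $D\to\infty$ and then $\Lambda\to\infty$. The result is \eqref{alpha} with a constant independent of $m$, contrary to the assumption on $X$.
\end{proof}
\end{theorem}

\begin{cor}\label{characterization}
The statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Main result \textup{3} are equivalent.
\begin{proof}
Theorem \ref{sufficiency}, with $q<q_0$ sufficiently large, shows that (a) implies (b). Statement (c) is a special case of (b). Theorem \ref{necessity}, with $X=S^p$, shows that (c) implies (a).
\end{proof}
\end{cor}

\begin{remark}
The proof of \Sq{p} used only the scalar equality $H^p_L=L^p$, and the vector-valued hypothesis served to obtain (R). We do not know whether (R) can be deduced from \Sq{p} for every operator with Davies--Gaffney estimates.
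\end{remark}

\begin{example}
On $\R^n$, $n\geq3$, let $L=-\operatorname{div}A\nabla+W$ be defined by its quadratic form. Here $A$ is a bounded, measurable and uniformly positive Hermitian matrix with complex entries. The potential $W$ is real and locally integrable, and its negative part satisfies
\[
\int W_-|f|^2\leq c\int A\nabla f\cdot\overline{\nabla f}\qquad\text{with $c<1$.}
\]
The Davies--Gaffney estimates follow by the usual conjugation with exponentials of Lipschitz functions. Since $\|\nabla f\|_2\lesssim\|\sqrt Lf\|_2$, Sobolev's inequality gives \Sq{q} with $q=2n/(n-2)$. Rellich's theorem and scaling give (R).

By Proposition \ref{rellich} and Theorem \ref{sufficiency}, we have $H^p_L(X)=L^p(X)$ whenever $|1/p-1/2|<1/n$ and $X$ is a UMD space of type larger than $2n/(n+2)$ and cotype smaller than $2n/(n-2)$. On these spaces $L$ has a bounded $H^\infty$-functional calculus. The heat kernel need not be real, and it is unbounded already for $A=I$ and $W=-a|x|^{-2}$ with $0<a<(n-2)^2/4$.
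\end{example}

\end{document}
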